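\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of a sharp bilinear estimate for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp bilinear space-time estimates of Bez, Jeavons and Ozawa for the half-wave propagator, including the characterisation of extremisers. The estimates come from the Cauchy--Schwarz inequality and a beta integral, and the extremisers from differentiating the condition for equality along a single vector field.
\end{abstract}
\maketitle

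\section{Introduction and statement of the result}

Let $d\geq 2$ and $D=\sqrt{-\Delta_x}$, and consider two solutions $u=e^{itD}f$ and $v=e^{itD}g$ of the wave equation on $\R\times\R^d$, where
\[
e^{itD}f(x)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\dd\xi .
\]
We are interested in the $L^2$ norm of $|\square|^\beta(u\overline v)$, where $|\square|^\beta$ is the space-time Fourier multiplier with symbol $|\tau^2-|\zeta|^2|^\beta$.

Bounds for such products originate with Beals \cite{Beals} and Klainerman--Machedon \cite{KM}, and the admissible exponents for data in homogeneous Sobolev spaces were determined by Foschi--Klainerman \cite{FK}. For $\beta=0$, optimal constants and extremisers were found by Foschi \cite{Foschi} when $d=3$ and by Bez--Rogers \cite{BR} in higher dimensions. Bez, Jeavons and Ozawa \cite{BJO} placed these results in a one-parameter family, and the purpose of this note is to give a simpler proof of their theorem. To state it, write $\xi'=\xi/|\xi|$ and $\beta_d=\max\{\frac{1-d}{4},\frac{2-d}{2}\}$, and put
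\[
\mathcal I_\beta(f,g)=\int_{\R^{2d}}|\widehat f(\xi)|^2|\widehat g(\eta)|^2(|\xi||\eta|)^{\frac{d-1}{2}+2\beta}(1-\xi'\cdot\eta')^{\frac{d-3}{2}+2\beta}\dd\xi\dd\eta,
\]
\[
\mathbf W(\beta,d)=2^{2\beta}(2\pi)^{\frac{1-5d}{2}}\frac{\Gamma(\frac{d-1}{2}+2\beta)}{\Gamma(d-1+2\beta)}.
\]

\begin{theorem}[Bez--Jeavons--Ozawa]\label{t:main}
Suppose that $d\geq2$ and $\beta>\frac{1-d}{4}$. Every pair $f,g$ with $\mathcal I_\beta(f,g)<\infty$ satisfies
\begin{equation}\label{e:main}
\big\||\square|^\beta(e^{itD}f\,\overline{e^{itD}g})\big\|_{L^2(\R^{d+1})}^2\leq\mathbf W(\beta,d)\,\mathcal I_\beta(f,g).
\end{equation}
If $\beta>\beta_d$, then the constant cannot be lowered, and the pairs of non-zero functions for which the two sides are finite and equal are exactly those given by
\begin{equation}\label{e:ext}
\widehat f(\xi)=\lambda\widehat g(\xi)=\frac{e^{a|\xi|+b\cdot\xi+c}}{|\xi|},
\end{equation}
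where $\lambda\in\C\setminus\{0\}$, $a,c\in\C$, $b\in\C^d$ and $|\re b|<-\re a$.
\end{theorem}

In \cite{BJO}, following \cite{BBJP}, the norm is expanded as an integral over four frequencies, which are relabelled and separated by the arithmetic-geometric mean inequality. The resulting kernel is found by a lengthy computation with an explicit Lorentz boost. Cunanan--Shiraki \cite{CS} take the same route for the Klein--Gordon equation. The cases of equality in \cite{BJO} are reduced to the functional equation
\begin{equation}\label{e:Foschi}
F(\xi)G(\eta)=\Lambda(|\xi|+|\eta|,\xi+\eta),
\end{equation}
whose locally integrable solutions are quoted from \cite{Foschi} and \cite{BR}. There one proves that solutions are continuous, extends the equation from the light cone to its interior, and solves Cauchy's equation. To meet the integrability hypothesis when $\beta\geq\frac12$, \cite{BJO} also needs the reverse Hardy--Littlewood--Sobolev inequality. We know of no other proof of the full theorem.

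The proof below uses none of these results and no Lorentz boost. We apply the Cauchy--Schwarz inequality directly to the Fourier transform of $u\overline v$, with $f$ in one factor and $g$ in the other. In light-cone coordinates the kernel is then visibly a beta integral. The main simplification is in the cases of equality. Differentiating the equality condition in the direction $\xi'+\eta'$ shows that $F=|\xi|\widehat f$ solves $\nabla F=(M\xi'+b)F$ for a constant matrix $M$, and the symmetry of second derivatives forces $M$ to be scalar. This is done with distributions away from the origin, so we never need to prove beforehand that $F$ is continuous, non-vanishing or integrable near the origin.

Both halves of the argument have precedents. This use of the Cauchy--Schwarz inequality is in the spirit of Ozawa--Tsutsumi \cite{OT} for the Schr\"odinger equation and of Beltran--Vega \cite{BV} for spheres and hyperboloids, and the coordinates are familiar in physics as Sudakov variables. Differentiating an equation such as \eqref{e:Foschi} along level sets goes back to Boltzmann's study of collision invariants. For the additive equation with a general dispersion relation, it was carried out with distributions by Spohn \cite{Spohn} and Breden--Desvillettes \cite{BD}. The device of solving for a gradient by integrating out the second variable also comes from kinetic theory; see \cite{Desvillettes} and \cite{BD}.

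\emph{Organisation.} Section \ref{s:proof} contains the whole proof of Theorem \ref{t:main}. In Section \ref{s:pp} we note that it also solves \eqref{e:Foschi}, which governs equality for $(++)$ waves.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

On $\R^{1+d}$ we use the Minkowski product $\langle(\tau_1,\zeta_1),(\tau_2,\zeta_2)\rangle=\tau_1\tau_2-\zeta_1\cdot\zeta_2$, and we set $Q(Z)=-\langle Z,Z\rangle$ and $\mathcal S=\{Z:Q(Z)>0\}$. Points $\xi,\eta$ of $\Omega=\R^d\setminus\{0\}$ are identified with the points $X=(|\xi|,\xi)$, $Y=(|\eta|,\eta)$ of the forward light cone $\mathcal C$, which carries the measure
\[
\mathrm d\mu(X)=\frac{\mathrm d\xi}{|\xi|}=2\delta(Q(X))\dd X.
\]
Let $F=|\cdot|\widehat f$ and $G=|\cdot|\widehat g$, which we take to be Borel, and let $\kappa=\frac{d-3}{2}+2\beta$. Then $\kappa>-1$ and
\begin{equation}\label{e:I}
\mathcal I_\beta(f,g)=\iint|F(X)|^2|G(Y)|^2\langle X,Y\rangle^\kappa\dd\mu(X)\dd\mu(Y).
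\end{equation}

\subsection{Proof of the inequality \eqref{e:main}}

For null vectors $X,Y$ we have $Q(X-Y)=2\langle X,Y\rangle$. So, given $X\in\mathcal C$, a null vector $Y$ satisfies $X-Y\in\mathcal S$ exactly when $Y\in\mathcal C$ and $Y$ is not parallel to $X$. For $Z\in\mathcal S$ define a measure on $\mathcal C\cap(\mathcal C+Z)$ by
\[
\mathrm d\sigma_Z(X)=2\delta(Q(X-Z))\dd\mu(X)=4\delta(Q(X))\delta(Q(X-Z))\dd X.
\]
Translation by $-Z$ takes $\sigma_Z$ to $\sigma_{-Z}$, and the substitution $Y=X-Z$ gives
\begin{equation}\label{e:slice}
\iint\Phi(X,Y)\dd\mu(X)\dd\mu(Y)=\int_{\mathcal S}\int\Phi(X,X-Z)\dd\sigma_Z(X)\dd Z
\end{equation}
for non-negative or integrable $\Phi$. In particular,
\begin{equation}\label{e:P}
u\overline v(t,x)=\frac1{(2\pi)^{2d}}\int_{\mathcal S}e^{i(t,x)\cdot Z}P(Z)\dd Z,\qquad P(Z)=\int F(X)\overline{G(X-Z)}\dd\sigma_Z(X).
\end{equation}
The only inequality in the argument is the Cauchy--Schwarz inequality
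\begin{equation}\label{e:CS}
|P(Z)|^2\leq\int|F|^2\dd\sigma_Z\int|G|^2\dd\sigma_{-Z},
\end{equation}
with the convention $0\cdot\infty=0$. By the theorems of Plancherel and Tonelli, it yields\footnote{Formula \eqref{e:P} holds literally when $\widehat f,\widehat g\in L^1$. For general data with $\mathcal I_\beta(f,g)<\infty$, the same estimates for $|F|$ and $|G|$ show that $P(Z)$ converges absolutely for almost every $Z$, and $|\square|^\beta(u\overline v)$ means the function with Fourier transform $(2\pi)^{1-d}Q^\beta P\mathbf 1_{\mathcal S}$. By dominated convergence, this is the $L^2$ limit obtained by truncating $\widehat f$ and $\widehat g$.}
\begin{equation}\label{e:chain}
\begin{split}
(2\pi)^{3d-1}\big\||\square|^\beta(u\overline v)\big\|_{L^2}^2&=\int_{\mathcal S}Q(Z)^{2\beta}|P(Z)|^2\dd Z\\
&\leq\iint|F(X)|^2|G(Y)|^2K(X,Y)\dd\mu(X)\dd\mu(Y),
\end{split}
\end{equation}
where
\[
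K(X,Y)=4\int_{\mathcal S}Q(Z)^{2\beta}\,\delta(Q(X-Z))\,\delta(Q(Y+Z))\dd Z.
\]
In view of \eqref{e:I}, the next lemma finishes the proof of \eqref{e:main}.

\begin{lemma}\label{l:kernel}
If $X,Y\in\mathcal C$ are not parallel, then $K(X,Y)=(2\pi)^{3d-1}\mathbf W(\beta,d)\langle X,Y\rangle^\kappa$.
\end{lemma}

\begin{proof}
Let $m=\langle X,Y\rangle>0$. The Minkowski orthogonal complement of $X$ and $Y$, equipped with $Q$, is a copy of euclidean $\R^{d-1}$. Write $Z=sX-rY+w$ with $w$ in this complement. The Gram determinant of these coordinates has modulus $m^2$, so $\mathrm dZ=m\dd s\dd r\dd w$. Moreover,
\[
Q(X-Z)=|w|^2-2mr(1-s),\qquad Q(Y+Z)=|w|^2-2ms(1-r).
\]
These differ by $2m(s-r)$. Where both vanish we therefore have $r=s\in[0,1]$ and $Q(Z)=|w|^2+2ms^2=2ms$. Integrating first in $r$ and then in $w$, we get
\begin{align*}
K(X,Y)&=2\int_0^1(2ms)^{2\beta}\int_{\R^{d-1}}\delta\big(|w|^2-2ms(1-s)\big)\dd w\dd s\\
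&=|\mathbb S^{d-2}|(2m)^\kappa\int_0^1s^\kappa(1-s)^{\frac{d-3}{2}}\dd s
=2^{2\beta}(2\pi)^{\frac{d-1}{2}}\frac{\Gamma(\frac{d-1}{2}+2\beta)}{\Gamma(d-1+2\beta)}\,m^\kappa,
\end{align*}
since $|\mathbb S^{d-2}|=2\pi^{\frac{d-1}{2}}/\Gamma(\frac{d-1}{2})$ for every $d\geq2$.
\end{proof}

\begin{remark}
Each product of delta measures above is supported on a transversal intersection, so the changes in the order of integration are instances of the coarea formula. Indeed, for fixed $Z\in\mathcal S$ the null normals $X$ and $X-Z$ are independent, because their difference is not null. Where the deltas in $K$ are supported we have $2\langle Y,Z\rangle=-2\langle X,Z\rangle=Q(Z)>0$, so $X$ and $Y$ are not parallel. The null normals $X-Z$ and $Y+Z$ are then independent, because their sum $X+Y$ is not null.
\end{remark}

\subsection{The cases of equality}\label{s:equality}

Let $f$ and $g$ be non-zero with $\mathcal I_\beta(f,g)<\infty$. By \eqref{e:I} and Fubini's theorem, there are non-parallel $Y_1,Y_2\in\mathcal C$ such that $\int|F(X)|^2\langle X,Y_j\rangle^\kappa\dd\mu(X)<\infty$ for $j=1,2$. Since $\langle X,Y_1\rangle^\kappa+\langle X,Y_2\rangle^\kappa$ is at least a positive multiple of $|\xi|^\kappa$, it follows that
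\begin{equation}\label{e:L2}
\int_{\R^d}|F(\xi)|^2|\xi|^{\kappa-1}\dd\xi<\infty.
\end{equation}
The same holds for $G$, and so $F,G\in L^1_{\mathrm{loc}}(\Omega)$.

Suppose now that equality holds in \eqref{e:main}. Then the two sides of \eqref{e:CS} are finite and equal for almost every $Z\in\mathcal S$. For such $Z$, the vector $(F(X),G(X-Z))$ lies in a fixed one-dimensional subspace $L(Z)$ of $\C^2$ for $\sigma_Z$-almost every $X$.\footnote{A measurable choice is as follows. With $N=\int|G|^2\dd\sigma_{-Z}$, let $L(Z)$ be spanned by $(1,0)$, $(P(Z),N)$ or $(0,1)$ according as $N=0$, $0<N<\infty$ or $N=\infty$.} By \eqref{e:slice},
\begin{equation}\label{e:line}
(F(\xi),G(\eta))\in L(|\xi|-|\eta|,\xi-\eta)\qquad\text{for almost every }(\xi,\eta)\in\Omega^2.
\end{equation}

The tangent to a hyperbola bisects the angle between the focal radii, and this suggests moving $(\xi,\eta)$ by the flow
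\[
\dot\xi_t=\dot\eta_t=\xi_t'+\eta_t',\qquad(\xi_0,\eta_0)=(\xi,\eta).
\]
Both $|\xi_t|$ and $|\eta_t|$ have derivative $1+\xi_t'\cdot\eta_t'\in[0,2]$. Hence the flow exists in $\Omega^2$ for all $t\geq0$, and it preserves the argument of $L$ in \eqref{e:line}. For each $t$ it is a diffeomorphism onto its image, so for almost every $(\xi,\eta)$ the vectors $(F(\xi),G(\eta))$ and $(F(\xi_t),G(\eta_t))$ lie in the same one-dimensional subspace. That is,
\[
F(\xi_t)G(\eta)=F(\xi)G(\eta_t).
\]
Each side is the composition of $F\otimes G\in L^1_{\mathrm{loc}}(\Omega^2)$ with a smooth family of maps equal to the identity at $t=0$. We may therefore differentiate at $t=0$ in the sense of distributions (for small $t$, a change of variables puts the dependence on $t$ onto the test function). This gives
\begin{equation}\label{e:PDE}
(\xi'+\eta')\cdot\big(G(\eta)\nabla F(\xi)-F(\xi)\nabla G(\eta)\big)=0\qquad\text{in }\mathcal D'(\Omega^2).
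\end{equation}

\begin{lemma}\label{l:PDE}
Let $d\geq2$, and let $F,G\in L^1_{\mathrm{loc}}(\Omega)$ be non-zero and satisfy \eqref{e:PDE}. Then there are $a\in\C$ and $b\in\C^d$ such that $F$ and $G$ are both constant multiples of $\xi\mapsto e^{a|\xi|+b\cdot\xi}$.
\end{lemma}

\begin{proof}
A non-trivial linear combination of $1,\eta_1',\dots,\eta_d'$ vanishes only on a null set, so the functions $G,\eta_1'G,\dots,\eta_d'G$ are linearly independent. We can thus choose $\chi_1,\dots,\chi_d\in C_c^\infty(\Omega)$ with $\int G\chi_k=0$ and $\int\eta_j'G\chi_k=\delta_{jk}$. Testing \eqref{e:PDE} against $\chi_k$ in the variable $\eta$ gives
\[
\partial_kF=\Big(\xi'\cdot\int\chi_k\nabla G+\int\chi_k\,\eta'\cdot\nabla G\Big)F,
\]
where the integrals are distributional pairings. In other words,
\[
\nabla F=pF,\qquad p(\xi)=M\xi'+b,
\]
for a constant matrix $M\in\C^{d\times d}$ and a constant vector $b\in\C^d$.

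As $p$ is smooth on $\Omega$, we have $\partial_j\partial_kF=(\partial_jp_k+p_jp_k)F$. Hence the Jacobian matrix of $p$, which is
\[
|\xi|^{-1}M\big(I-\xi'(\xi')^{T}\big),
\]
is symmetric at almost every point where $F\neq0$. This matrix annihilates $\xi$, so at such a point its transpose does too. Thus $(I-\xi'(\xi')^T)M^T\xi=0$, which says that $\xi$ is an eigenvector of $M^T$. One of the finitely many eigenspaces of $M^T$ therefore meets $\R^d$ in a set of positive measure, and so contains $\R^d$. It follows that $M=aI$ for some $a\in\C$, and hence
\[
\nabla\big(e^{-a|\xi|-b\cdot\xi}F\big)=0.
\]
Since $\Omega$ is connected, $F$ has the stated form.

By symmetry so does $G$, with some parameters $\tilde a,\tilde b$. Now \eqref{e:PDE} holds pointwise, and at $\xi=\eta=\omega\in\mathbb S^{d-1}$ it reads $(a-\tilde a)+(b-\tilde b)\cdot\omega=0$. As $\omega$ is arbitrary, $\tilde a=a$ and $\tilde b=b$.
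\end{proof}

So every extremal pair has the form \eqref{e:ext}, as yet with no restriction on $a$ and $b$. Conversely, such a pair satisfies $F(X)=\lambda e^{a\tau+b\cdot\zeta}G(X-Z)$ on $\mathcal C\cap(\mathcal C+Z)$, where $Z=(\tau,\zeta)$. It therefore gives equality in \eqref{e:CS} and \eqref{e:main}, provided that $\mathcal I_\beta(f,g)$ is finite.

It remains to decide when this happens for $\beta>\beta_d$, in which case $2\kappa>1-d$. Let $h(\omega)=-\re(a+b\cdot\omega)$ for $\omega\in\mathbb S^{d-1}$. Then
\[
T(\omega):=\int_0^\infty|F(r\omega)|^2r^{\kappa+d-2}\dd r
\]
is a fixed positive multiple of $h(\omega)^{-(\kappa+d-1)}$ where $h(\omega)>0$, and is infinite elsewhere. If $|\re b|<-\re a$, then $T$ is bounded, and
\[
\mathcal I_\beta(f,g)=\frac{1}{2^{\kappa}|\lambda|^{2}}\int_{\mathbb S^{d-1}}\int_{\mathbb S^{d-1}}T(\omega_1)T(\omega_2)|\omega_1-\omega_2|^{2\kappa}\dd\omega_1\dd\omega_2
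\]
is finite and positive. In particular, the constant in \eqref{e:main} is optimal. If instead $|\re b|\geq-\re a$, then $h$ has a non-positive minimum at some $\omega_0$, so that $h(\omega)\lesssim|\omega-\omega_0|^2$ and $T(\omega)\gtrsim|\omega-\omega_0|^{-2(\kappa+d-1)}$. Since $2(\kappa+d-1)>d-1$, the function $T$ is not integrable on $\mathbb S^{d-1}$. Thus \eqref{e:L2} fails and $\mathcal I_\beta(f,g)=\infty$. This proves Theorem \ref{t:main}. \qed

\section{Cases of equality for $(++)$ waves}\label{s:pp}

In the sharp estimates for $uv$ in \cite{Foschi}, \cite{BR} and \cite[Section 4]{BJO}, the condition for equality is \eqref{e:Foschi}. We did not need that equation above, but its solution follows at once from Lemma \ref{l:PDE}, with no assumption at the origin.

\begin{corollary}
Let $d\geq2$, and let $F,G\in L^1_{\mathrm{loc}}(\Omega)$ be non-zero and satisfy \eqref{e:Foschi} almost everywhere for some function $\Lambda$. Then the conclusion of Lemma \ref{l:PDE} holds.
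\end{corollary}

\begin{proof}
The flow $\dot\xi_t=-\dot\eta_t=\xi_t'+\eta_t'$ is defined for small $t$ on each compact subset of $\Omega^2$, and it preserves $|\xi|+|\eta|$ and $\xi+\eta$. Hence $F(\xi_t)G(\eta_t)=F(\xi)G(\eta)$ almost everywhere on that subset, and differentiating at $t=0$ as in Section \ref{s:equality} gives \eqref{e:PDE}.
\end{proof}

\end{document}
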